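# Limit Distribution and Anomalous Scaling of Averages over Unstable Periodic Orbits of Lorenz Attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distribution of time averages over the unstable periodic orbits with $N$ loops in a Lorenz attractor. D. S. Goldobin found numerically that it shrinks to a $\delta$-function, with standard deviation of order $N^{-1/2}$. We prove convergence to a $\delta$-function for every geometric Lorenz attractor and find the order of the standard deviation. It is governed by one exponent $\kappa$, determined by the entropy, the saddle index and the shortest homoclinic orbit. The Gaussian $N^{-1/2}$ law holds for $\kappa>2$, which includes the classical Lorenz system. For $\kappa\le2$ it is replaced by four other laws, all of which occur. For a generic observable, the $\delta$-function is never located at the chaotic average.

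## 1 Introduction

How well does one long unstable periodic orbit (UPO) represent the attractor containing it? Saiki and Yamada [19] conjectured that averages over UPOs with $N$ loops ($N$-UPOs) have a limit distribution of nonzero width. Zaks and Goldobin [21] gave numerical evidence against this for the Lorenz system, and observed that the unweighted distribution is shifted from the chaotic average. Goldobin [9] computed UPOs of the saw map, the tent map and the Lorenz system. He concluded that the distribution tends to a $\delta$-function, that its standard deviation decays as $N^{-1/2}$, and that a long UPO reproduces the average over the attractor.

Central limit theorems for periodic orbits are known for uniformly hyperbolic flows [5, 15], for systems with specification [7], and, with error estimates, for expanding circle maps [8]. They do not apply to Lorenz attractors, whose Poincaré maps generally have no finite Markov partition and whose return time is unbounded. For these attractors there are limit theorems for typical chaotic trajectories [1, 13], and counting and equidistribution results for orbits ordered by period [16]. These do not give the fluctuations over $N$-UPOs.

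Closest to the mechanism studied here are the works of Pedreira and Pinheiro [18] and Krzywoń [14]. They show that a periodic singularity can make the logarithm of the distance to it non-integrable. For Markov maps, [14] gives a threshold for this to happen under the measure of maximal entropy. It corresponds to $\kappa=1$ below.

In this work we determine the limit and the order of the standard deviation for all geometric Lorenz attractors, with no Markov or recurrence assumption. The proof has two main ingredients: the exact order of the tail of the return time, and a comparison in total variation between a random $N$-UPO and a typical trajectory of the measure of maximal entropy. As in [9], all $N$-UPOs have equal weight.

## 2 Limit Distribution of Averages

### 2.1 The model and the result

We use the geometric Lorenz model [11], as presented in [1, Sect. 2.1]; strong dissipativity is not needed. The flow has a saddle $O$ with eigenvalues $\lambda_{ss}<\lambda_s<0<-\lambda_s<\lambda_u$, and is $C^{1+\epsilon}$-linearizable near $O$. The saddle index is $\alpha=-\lambda_s/\lambda_u\in(0,1)$.

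A cross-section has coordinates $(x,y)\in[-1,1]^2$, with $x=0$ on the stable manifold of $O$. The Poincaré map $F$ sends vertical segments into vertical segments and so induces a map $f$ of $x$. One return is one loop. Put $\ell(x)=-\lambda_u^{-1}\log|x|$. The model has the following properties.

- **(L1)** $f(0^\mp)=\pm1$ and $-1<f(-1)<0<f(1)<1$. Also $f'(x)=|x|^{\alpha-1}e^{u_0(x)}$, with $u_0$ Hölder on each side of $0$.
- **(L2)** $(f^n)'\ge c\lambda^n$ for some $c>0$, $\lambda>1$. Every open interval has an iterate containing $(-1,1)$.
- **(L3)** On each half of the section, the second component of $F$ is Hölder in $x$ and Lipschitz in $y$, and the return time is $\ell$ plus a Hölder function. The return time is bounded away from zero, and vertical segments contract exponentially.

Let $\log\beta$ be the topological entropy of $f$, and let $\mu$ be its measure of maximal entropy. Let $p_\pm$ be the least $n\ge1$ with $f^n(0^\pm)=0$, or $\infty$ if there is none. Thus $p_\pm$ is finite when the corresponding separatrix of $O$ is homoclinic, and it then counts the loops of that separatrix. Define
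$$
\kappa=\frac{\min(p_+,p_-)\,\log\beta}{\log(1/\alpha)}\in(0,\infty].
$$

The measure $\mu$ lifts to a unique $F$-invariant measure. By Lemma 1 below, its mean return time is finite exactly when $\kappa>1$. In that case let $\mu^*$ be its normalized suspension. For $\kappa\le1$ put $\mu^*=\delta_O$.

Fix a Hölder observable $\varphi$ and put $a=\int\varphi\,d\mu^*$. Let $b$ be the mean, under the lifted measure, of the integral of $\varphi-\varphi(O)$ over one loop. The condition $b\ne0$ excludes only a closed hyperplane of observables. Let $A$ be the time average of $\varphi$ along a uniformly chosen $N$-UPO, and let $\mathrm{STD}_N$ be its standard deviation. We write $\asymp$ for equality up to factors bounded above and away from zero.

**Theorem.** *For every geometric Lorenz attractor, the following hold as $N\to\infty$.*

**(i)** *The distribution of $A$ converges to the $\delta$-function at $a$.*

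**(ii)** *If $\kappa>2$, then $\sqrt N(A-a)$ converges in law to $\mathcal N(0,\sigma^2)$, and $\sqrt N\,\mathrm{STD}_N\to\sigma$. Here $\sigma>0$ unless all UPOs have the same average.*

**(iii)** *If $\kappa\le2$ and $b\neq0$, then*
$$
\mathrm{STD}_N\asymp
\begin{cases}
(\log N/N)^{1/2},&\kappa=2,\\
N^{(1-\kappa)/2},&1<\kappa<2,\\
(\log N)^{-3/2},&\kappa=1,\\
N^{1-1/\kappa},&\kappa<1.
\end{cases}
$$
*For $\kappa<2$, the standardized averages have no nondegenerate Gaussian limit.*

**(iv)** *The measure $\mu^*$ is not the natural (SRB) measure. Hence $a$ differs from the chaotic average for all $\varphi$ outside a closed hyperplane.*

In Sect. 2.7 we show that $\kappa>3$ for the classical Lorenz system, and that every $\kappa\in(0,\infty)$ occurs in the model. Below, the constants $c,C>0$ and $\theta\in(0,1)$ may change from line to line, and $S_ng=\sum_{j<n}g\circ f^j$.

### 2.2 Reduction to the map

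An *$n$-cylinder* is a maximal open interval on which $x,\dots,f^{n-1}x$ avoid $0$. Let $\mathcal Z_n$ be the set of these intervals. Let $\mathcal H$ be the class of bounded functions whose oscillation on $n$-cylinders is $O(\theta^n)$ for some $\theta<1$.

The integral of $\varphi-\varphi(O)$ over one loop is bounded and Hölder on each half of the section. To see this, write a passage by $O$ in linearizing coordinates as
$$
(\xi e^{\lambda_ut},\ \eta e^{\lambda_{ss}t},\ e^{\lambda_st}),\qquad 0\le t\le-\lambda_u^{-1}\log|\xi| .
$$
The integrand decays exponentially with the time from the nearer end of the passage, which gives boundedness.

Now take two passages on the same side, starting a distance $\delta$ apart, and put $s=\varepsilon\log(1/\delta)$ with $\varepsilon$ small and fixed. If one lasts less than $4s$, their positions and durations differ by $O(\delta^{1/2})$. Otherwise, compare the first $s$ time units counted from entry and the last $s$ counted from exit. Positions there differ by at most a positive power of $\delta$, and the middle parts contribute $O(e^{-cs})$. The rest of the loop takes bounded time and starts at a point depending Hölder continuously on $(\xi,\eta)$. This proves the claim.

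By Sinai's construction [3, Lemma 1.6], a function $G$ that is Hölder on each half differs by a bounded coboundary from
$$
G(x,0)+\sum_{j\ge0}\big[G(F^{j+1}(x,0))-G(F^j(fx,0))\big]\in\mathcal H .
$$
Each $N$-UPO corresponds to exactly $N$ points of least period $N$ of $f$. We therefore choose $x$ uniformly among those points, and write $\mathbb P$, $\mathbb E$ and $\|\cdot\|_r$ for the resulting probability, expectation and $L^r$ norm. There are $u,v\in\mathcal H$ such that the period $T$ and the average $A$ of the orbit satisfy
$$
T=S_N(\ell+u),\qquad A=\varphi(O)+\frac{S_Nv}{T},\qquad b=\mu(v). \tag{1}
$$
For $\kappa>1$ we have $a=\varphi(O)+b/\bar\tau$, where $\bar\tau=\mu(\ell+u)$.

Put $\ell_M=\min(\ell,M)$ and $T_M=S_N(\ell_M+u)$. By (L3), for all sufficiently large $M$,
$$
cN\le T_M\le T,\qquad T\ge\max_j\ell(f^jx)-C. \tag{2}
$$
Moreover $T_M=T$ unless $\ell(f^jx)>M$ for some $j$.

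By Parry's theorem [17], $f$ is conjugate to a map of constant slope $\beta$. Equivalently, there is a nonatomic probability measure $m$ of full support with $m(fJ)=\beta m(J)$ for intervals $J\not\ni0$. Put $\mathcal Lg(x)=\beta^{-1}\sum_{fz=x}g(z)$. The constant slope map is expanding and mixing, so $\mathcal L$ has a spectral gap on functions of bounded variation [12]:
$$
|\mathcal L^ng-\rho\,m(g)|_\infty\le C\theta^n\|g\|_{BV}. \tag{3}
$$
Here $\rho\in BV$ and $\mu=\rho m$. The density $\rho$ is bounded below on some interval, and hence almost everywhere by (L2).

By (3), almost every point has at most $C\beta^j$ preimages under $f^j$. So does $0$, by continuity of the branches. Consequently
$$
\#\mathcal Z_n\le C\beta^n,\qquad \mu(Z)\le C\beta^{-n}\quad(Z\in\mathcal Z_n).
$$

### 2.3 Time spent near the saddle

**Lemma 1.** *If $\kappa<\infty$, then $\mu(\ell>t)\asymp t^{-\kappa}$ for $t\ge1$. If $\kappa=\infty$, then $\mu(\ell>t)=O(t^{-q})$ for every $q$.*

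*Proof.* We may replace $\mu$ by $m$. Suppose first that $p=p_+<\infty$. Near $0^+$, the map $G=f^p$ satisfies $G(x)\asymp x^\alpha$ and $xG'(x)/G(x)\to\alpha$. Fix a small $\delta$, and for $0<x<\delta$ let $n(x)$ be the first $n$ with $G^nx\ge\delta$.

In the coordinate $s=\log(1/x)$, the map $G$ acts as $s\mapsto\alpha s+O(1)$. Thus $\alpha^{n(x)}\log(1/x)\asymp1$, and
$$
m(0,x)\asymp\beta^{-pn(x)}\asymp\big(\log(1/x)\big)^{-p\log\beta/\log(1/\alpha)}. \tag{4}
$$
The same holds on the left if $p_-<\infty$. This proves the lower bound.

For the upper bound, we must also control a separatrix that is not homoclinic but returns very close to $0$. Let $\omega(t)$ be the supremum of $m(J)$ over intervals of length $|J|\le e^{-t}$. Fix a finite $q\le\kappa$, a small $\eta>0$, and $n_0$ with $\beta^{-n_0}\le\eta$. We claim that there are one-sided neighbourhoods $V_\pm$ of $0$ such that, for large $t$,
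$$
m(J)\le Ct^{-q}+\eta\,\omega(\alpha t/3)\qquad\text{if } J\subset V_\pm,\ |J|\le e^{-t}. \tag{5}
$$

If $p_+=\infty$, then $f^{n_0}$ is $\alpha$-Hölder on a small $V_+$, and (5) follows from $m(J)=\beta^{-n_0}m(f^{n_0}J)$.

If $p_+<\infty$, write $J=(x_1,x_2)$. When $x_2\le e^{-t/2}$, use (4). Otherwise $\log(x_2/x_1)\le2e^{-t/2}$. Since $G$ does not increase logarithmic length on $(0,\delta)$, we get $|G^{n(x_2)}J|\le e^{-t/3}$. Hence $m(J)\le\beta^{-pn(x_2)}\omega(t/3)$, and the prefactor is at most $\eta$ when $V_+$ is small. The left side is treated in the same way.

Let $V'$ be an open interval about $0$ whose closure lies in the interior of $V=V_-\cup\{0\}\cup V_+$. Outside $V'$ the branches of $f$ are Lipschitz. Take any $J$ with $|J|\le e^{-t}$ and iterate it until it meets $V'$, for at most $n_0$ steps. For large $t$, its length stays below $e^{-t/2}$.

If it never meets $V'$, then $m(J)\le\eta\,\omega(t/2)$. Otherwise its image lies in $V$, and (5) applies to the two parts on either side of $0$. In both cases,
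$$
\omega(t)\le Ct^{-q}+2\eta\,\omega(\alpha t/6).
$$
Choose $\eta$ with $2\eta(6/\alpha)^q\le1/2$. Taking the supremum of $t^q\omega(t)$ over $(0,R]$ gives a bound independent of $R$. ∎

### 2.4 From typical trajectories to periodic orbits

Let $Pg=\mathcal L(\rho g)/\rho$. For $Z\in\mathcal Z_n$, the function $\mathcal L^n(\rho1_Z)$ has $BV$ norm $O(\beta^{-n})$. Summing (3) over $Z$ gives
$$
|P^{n+k}g-\mu(g)|_\infty\le C\theta^k|g|_\infty\qquad\text{if $g$ is constant on $n$-cylinders}. \tag{6}
$$

Call $g\ge0$ *unimodal* if its sets $\{g>t\}$ are intervals. Examples are $\ell$, $\ell_M$ and $1_{\{\ell>M\}}$. For such $g$, let $|g|_r$ be the $L^r(\mu)$ norm. For a fixed $g\in\mathcal H$, read $|g|_r$ as a constant depending on $g$. The next lemma is a standard estimate for monotone observables; compare [6].

**Lemma 2.** *For $2\le r<\infty$ and $g$ unimodal or in $\mathcal H$,*
$$
\|P^jg-\mu(g)\|_{L^r(\mu)}\le C\theta^j|g|_r,\qquad
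\|S_ng-n\mu(g)\|_{L^r(\mu)}\le C\sqrt n\,|g|_r .
$$

*Proof.* For $g\in\mathcal H$, approximate $g$ on $\lfloor j/2\rfloor$-cylinders and use (6).

For an interval $E$ and any measurable $B$, (3) gives
$$
|\mathrm{Cov}_\mu(1_E,1_B\circ f^j)|\le C\min\{\mu(E),\theta^j\mu(B)\}.
$$
Integrate this over the level sets of a unimodal $g$ and of a function $H\ge0$. With stars denoting decreasing rearrangements and $1/r+1/r'=1$, we obtain
$$
|\mathrm{Cov}_\mu(g,H\circ f^j)|\le C\int_0^{\theta^j}g^*(s)H^*(s\theta^{-j})\,ds\le C\theta^{j/r'}|g|_r\|H\|_{L^{r'}(\mu)}.
$$
Duality gives the first bound.

Following Gordin [10], put $\chi=\sum_{j\ge1}P^j(g-\mu(g))$. Then
$$
g-\mu(g)=d+\chi\circ f-\chi,\qquad Pd=0, \tag{7}
$$
and the $L^r(\mu)$ norms of $d$ and $\chi$ are at most $C|g|_r$. The functions $d\circ f^j$ are reverse martingale differences, so Burkholder's inequality gives the second bound. ∎

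**Lemma 3.** *Let $N=n+k$ with $n,k\ge1$, and let $\pi(Z)$ be the number of fixed points of $f^N$ in $Z$. Then*
$$
\sum_{Z\in\mathcal Z_n}|\beta^{-N}\pi(Z)-\mu(Z)|\le C(\theta^k+N\beta^{-n}).
$$

*Proof.* Each $N$-cylinder $W\subset Z$ contains at most one fixed point. Call $W$ *exceptional* if $f^NW$ has an endpoint in $\overline Z$. If $W$ is not exceptional, then either $f^NW\supset\overline Z$ and $W$ contains a fixed point, or $f^NW$ is disjoint from $Z$ and $W$ contains none. Hence, for $z\in Z$, the count $\pi(Z)$ differs from
$$
\sum_{W\subset Z}1_{f^NW}(z)=\beta^N\mathcal L^N1_Z(z)
$$
by at most the number of exceptional $W\subset Z$.

The endpoints of all the intervals $f^NW$ lie among the first $N+1$ points of the one-sided orbits of $\pm1$. Thus only $O(N)$ cylinders $Z$ contain an exceptional $W$. Each contains at most $\#\mathcal Z_k$ cylinders $W$, so there are $O(N\beta^k)$ exceptional cylinders in total.

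Finally, $\mathcal L^n1_Z=\beta^{-n}1_{f^nZ}$, so (3) gives $\mathcal L^N1_Z=\rho\,m(Z)+O(\beta^{-n}\theta^k)$. Average over $z\in Z$ with respect to $m$, and sum over $Z$. ∎

Write $\epsilon_N$ for any quantity that is $O(N^{-K})$ for every $K$. A *test function* is a fixed element of $\mathcal H$, or $\ell_M$, or $1_{\{\ell>M\}}$, where $M\ge1$ is bounded by a fixed power of $N$. Put $C_j(g,g')=\mathrm{Cov}_\mu(g,g'\circ f^j)$ and $C_{-j}(g,g')=C_j(g',g)$ for $j\ge0$. Lemma 2 gives $|C_j(g,g')|\le C\theta^{|j|}|g|_2|g'|_2$.

**Lemma 4.** *Let $k=\lceil\sqrt N\rceil$. The random periodic point $x$ can be coupled with a point $\zeta$ of law $\mu$ so that, for every test function $g$,*
$$
\mathbb E|g(f^jx)-g(f^j\zeta)|=\epsilon_N\qquad(0\le j\le N-2k). \tag{8}
$$
*For test functions $g,g'$, for $n\le N$, and for fixed $r\ge2$ and integer $d\ge1$, we have $\mathbb Eg=\mu(g)+\epsilon_N$ and*
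$$
\|S_ng-n\mu(g)\|_r\le C\sqrt n\,|g|_r+\epsilon_N, \tag{9}
$$
$$
\mathrm{Cov}(S_Ng,S_Ng')=N\sum_{-N/2<j\le N/2}C_j(g,g')+\epsilon_N, \tag{10}
$$
$$
\mathbb P\big(\max_j\ell(f^jx)\le M\big)\le C_d\big(N\mu(\ell>M)\big)^{-d}+\epsilon_N. \tag{11}
$$

*Proof.* Only $O(N\beta^{N/2})$ fixed points of $f^N$ have smaller least period. By Lemma 3, we can therefore place $x$ and $\zeta$ in the same $(N-k)$-cylinder with probability $1-\epsilon_N$. Then $f^jx$ and $f^j\zeta$ share a $k$-cylinder for $j\le N-2k$.

The $\mu$-mean oscillation of a test function on $k$-cylinders is $\epsilon_N$. For the unimodal ones this holds because their variation is polynomially bounded and each cylinder has measure $O(\beta^{-k})$. This proves (8). Since test functions are polynomially bounded, (8) also holds in $L^r$.

The law of $x$ is $f$-invariant. To obtain (9), split the sum into two halves and apply (8) and Lemma 2 to each. To obtain (10), note that any two times on the cycle are at most $N/2$ apart.

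For (11), let $n=\lfloor N/4d\rfloor$ and $B=\{z:\ell(f^jz)\le M\text{ for all }j<n\}$. Lemma 2 and Chebyshev's inequality for $S_n1_{\{\ell>M\}}$ give $\mu(B)\le C/(n\mu(\ell>M))$. Up to measure $\epsilon_N$, the set $B$ is a union of $(n+k)$-cylinders. Repeated use of (6) yields
$$
\mu\Big(\bigcap_{i<d}f^{-2in}B\Big)\le\mu(B)^d+\epsilon_N .
$$
This event involves only times below $N/2$, so (8) transfers the bound to $x$. ∎

### 2.5 The singularity is not a coboundary

The next lemma gives both the positivity of $\sigma$ and part (iv). Its first step adapts the density point argument of measurable Livšic theory; compare [4].

**Lemma 5.** *There are no $u'\in\mathcal H$ and finite measurable $\chi$ with $\ell+u'=\chi\circ f-\chi$ $\mu$-almost everywhere.*

*Proof.* Suppose they exist, and put $w=\ell+u'$. Let $B(z,\delta)$ denote balls in the distance given by $m$. Put $\delta_i=\delta\beta^{-i}$. Let $D_i$ be the set of $z$ for which $B(z,\delta_i)$ meets $\{0,\pm1\}$, or $\ell$ oscillates on it by more than $\delta_i^{1/4}$.

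Take $M=\delta_i^{-1/2}$. By Lemma 1, the ball meets $\{\ell>M\}\cup\{0,\pm1\}$ with probability $O(\delta_i^c)$. The mean oscillation of $\ell_M$ on the ball is $O(M\delta_i)$. Markov's inequality gives $\mu(D_i)=O(\delta_i^c)$, so $\sum_{i\ge0}\mu(D_i)<1/2$ for small $\delta$.

Consequently, the sets $G_n=\{z:f^{n-i}z\notin D_i,\ 0\le i\le n\}$ have measure greater than $1/2$. For $z\in G_n$, the map $f^n$ sends $B(z,\delta_n)$ onto $B(f^nz,\delta)$, multiplying $m$ by $\beta^n$. The oscillation of $S_nw$ on $B(z,\delta_n)$ is bounded independently of $n$.

Choose $K$ with $\mu(|\chi|\le K)>1/2$. Some $m$-density point $z$ of this set belongs to infinitely many $G_n$. For those $n$, the identity $\chi\circ f^n=\chi+S_nw$ shows that $\chi$ oscillates by at most $2K+C$ on a subset of $B(f^nz,\delta)$ whose relative measure tends to one. Passing to a subsequence along which $f^nz$ converges, we find an open interval on which $\chi$ is essentially bounded.

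By (L2), every point of $(-1,1)$ is an iterate of a point of this interval, along a finite orbit avoiding $0$. Thus $\chi$ is locally essentially bounded on $(-1,1)$, in particular near $0$ and near $f(-1)$. The equation then makes $\chi$ essentially bounded near $-1$. So $\ell=\chi\circ f-\chi-u'$ is essentially bounded near $0^+$, a contradiction. ∎

### 2.6 Proof of the theorem

We repeatedly use the bound
$$
\mathbb P(T\ne T_M)\le N\mu(\ell>M)+\epsilon_N. \tag{12}
$$

**Part (i).** By (9), $S_Nv/N\to b$ in probability. If $\kappa>1$, take $1<q<\min(\kappa,2)$ and $M=N$. Both $\mathbb P(T\ne T_M)$ and $\mathrm{Var}(T_M/N)$ are $O(N^{1-q})$. Hence $T/N\to\bar\tau$, and (1) gives $A\to a$.

If $\kappa\le1$, then for each fixed $M$ we have $T/N\ge T_M/N\to\mu(\ell_M+u)$ in probability. This limit is unbounded in $M$. Therefore $T/N\to\infty$ and $A\to\varphi(O)$.

**Part (ii).** Put $w=v-(b/\bar\tau)(\ell+u)$, so that $\mu(w)=0$ and $A-a=S_Nw/T$. By linearity, $w$ has a decomposition (7). The martingale central limit theorem shows that $S_nw/\sqrt n$, under $\mu$, tends to $\mathcal N(0,\sigma_0^2)$ with $\sigma_0^2=\mu(d^2)$.

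Fix $2<r<q<\kappa$, and let $\tilde w$ be $w$ with $\ell$ replaced by $\ell_N$. For both $x$ and $\zeta$, this changes the sum with probability $O(N^{1-q})=o(1/N)$. Also $N\mu(\tilde w)=O(N^{2-q})=o(1)$.

By (9), the last $2k$ terms of $S_N\tilde w(x)$ contribute $O(N^{1/4})$ in $L^2$. By (8), the others can be evaluated at $\zeta$. Together with $T/N\to\bar\tau$, this proves the Gaussian limit with $\sigma=\sigma_0/\bar\tau$.

Next, $\|S_N\tilde w\|_r\le C\sqrt N$ and $T\ge cN$. The variable $A$ is bounded, and the event on which truncation matters has probability $o(1/N)$. Hence $N(A-a)^2$ is uniformly integrable, and $N\,\mathrm{STD}_N^2\to\sigma^2$.

If $\sigma=0$, then $w$ is a coboundary. Lemma 5 forces $b=0$, so $w=v\in\mathcal H$ and the function $\chi$ in (7) is bounded. The sums $S_nv$ are then uniformly essentially bounded. They also have uniformly bounded oscillation on $n$-cylinders, which have positive measure. Repeating a periodic orbit shows that the sum of $v$ over it vanishes. Thus every UPO has average $\varphi(O)$.

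**Part (iii).** Put $Y=N/T$ and
$$
t_N=N\ \ (1<\kappa\le2),\qquad t_N=N\log N\ \ (\kappa=1),\qquad t_N=N^{1/\kappa}\ \ (\kappa<1).
$$
By Lemma 1, $\mathbb ET_M\asymp t_N$ when $M\asymp t_N$. Also $\mu(\ell_M^2)\asymp M^{2-\kappa}$ for $\kappa<2$, and $\mu(\ell_M^2)\asymp\log M$ for $\kappa=2$.

By (2), $Y\le C$. If $\kappa<1$, then (2) and (11) give $\mathbb P(T<yt_N)\le C_dy^{\kappa d}+\epsilon_N$ for $cN/t_N\le y\le1$. Taking $\kappa d>4$ and integrating, we get
$$
\|Y\|_4\le CN/t_N\qquad(\kappa<1). \tag{13}
$$

From (1) and (9),
$$
\|A-\varphi(O)-bY\|_2=\Big\|\frac{S_Nv-Nb}{N}\,Y\Big\|_2\le CN^{-1/2}\|Y\|_4 . \tag{14}
$$
In each case this is of smaller order than the claimed standard deviation. It therefore suffices to prove
$$
\mathrm{Var}\,Y\asymp N^3t_N^{-2-\kappa}\quad(\kappa<2),\qquad
\mathrm{Var}\,Y\asymp\frac{\log N}{N}\quad(\kappa=2). \tag{15}
$$

*Upper bounds.* For $\kappa<1$, use (13). For $1\le\kappa\le2$, take $M=t_N$ and $s=\mathbb ET_M$. On $\{T\ge s/2\}$ we have $|1/T-1/s|\le\min(2|T-s|/s^2,\,1/s)$. Therefore
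$$
\mathbb E\big[(Y-N/s)^2;\,T\ge s/2\big]\le CN^2s^{-4}\big(\mathrm{Var}\,T_M+s^2\,\mathbb P(T\ne T_M)\big).
$$
By (9) and (12), the right side is at most a constant times the order in (15).

Since $Y$ is bounded, it remains to estimate $\mathbb P(T<s/2)$. For $\kappa>1$, this is at most $4\,\mathrm{Var}(T_M)/s^2$, which suffices. For $\kappa=1$, take $M'=N^{1-\varepsilon}$. With $\varepsilon$ small and $N$ large,
$$
s-\mathbb ET_{M'}\le CN\log(M/M')\le s/4 .
$$
Chebyshev's inequality for $T_{M'}\le T$ then gives $\mathbb P(T<s/2)=O(N^{-\varepsilon})$.

*Lower bound for $\kappa<2$.* Take $M$ to be a large multiple of $t_N$. By (12) and Markov's inequality for $T_M$, there is $C_1$ with $\mathbb P(T\le C_1t_N)\ge1/2$.

Let $\nu$ count the times $j<N$ at which $\ell(f^jx)>2C_1t_N+C$, with $C$ as in (2). Then $\mathbb E\nu\asymp Nt_N^{-\kappa}\le1$, and (9) gives $\mathbb E\nu^2\le C\,\mathbb E\nu$. Hence
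$$
\mathbb P(T>2C_1t_N)\ge\mathbb P(\nu\ge1)\ge\frac{(\mathbb E\nu)^2}{\mathbb E\nu^2}\ge cNt_N^{-\kappa}.
$$
The values of $Y$ on $\{T\le C_1t_N\}$ and on $\{T>2C_1t_N\}$ differ by at least $N/(2C_1t_N)$. Comparing two independent copies of $Y$ gives $\mathrm{Var}\,Y\ge cN^3t_N^{-2-\kappa}$.

*Lower bound for $\kappa=2$.* Take $M=N^2$. By (12), replacing $Y$ by $N/T_M$ costs $O(N^{-3/2})$ in $L^2$. Put $\bar s=\mathbb ET_M/N\asymp1$ and $\Delta=T_M/N-\bar s$. Then $\mathbb E\Delta^2\le C\log N/N$, and by (2),
$$
\frac N{T_M}=\frac1{\bar s}-\frac\Delta{\bar s^2}+R,\qquad |R|\le C\min(\Delta^2,|\Delta|)\le C|\Delta|^{3/2}.
$$

Take $M'=N^{1/4}$, and let $W$ be the centred sum $S_N\ell_{M'}$. By (9), $\|W\|_2^2\le CN\log N$ and $\|W\|_4\le CN^{5/8}$. Hölder's inequality gives
$$
|\mathbb ERW|\le C(\log N/N)^{3/4}N^{5/8}\to0 .
$$

By (10), $\mathbb E\Delta W=\sum_jC_j(\ell_M+u,\ell_{M'})+\epsilon_N$. The function $u$ contributes $O(\sqrt{\log N})$. Among the terms $C_j(\ell_M,\ell_{M'})$, the one with $j=0$ is at least $c\log N$. Every other term is at least $-\mu(\ell)^2$ and is $O(\theta^{|j|}\log N)$, so together they are at least $-C\log\log N$.

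Thus $|\mathrm{Cov}(N/T_M,W)|\ge c\log N$. The Cauchy–Schwarz inequality gives $\mathrm{Var}\,Y\ge c\log N/N$, which completes (15).

*Absence of a Gaussian limit.* By (14), it suffices to consider $Y$. For $\kappa<1$, we have $Y>0$ and $\mathbb EY\le C\sqrt{\mathrm{Var}\,Y}$. The standardized variable is therefore bounded below uniformly in $N$.

For $1\le\kappa<2$, take $M=N^{1/\kappa}\log\log N$. Then $T=T_M$ with probability tending to one, $\mathbb ET_M\asymp t_N$, and $\sqrt{\mathrm{Var}\,T_M}\le CM=o(t_N)$. Hence $Y-N/\mathbb ET_M=O(NM/t_N^2)$ in probability. The ratio of this scale to $\sqrt{\mathrm{Var}\,Y}$ has order
$$
(N^{1/\kappa}/t_N)^{1-\kappa/2}\log\log N\to0 .
$$
Any limit of the standardized variable is therefore degenerate.

**Part (iv).** The natural measure is the suspension of the lift of the absolutely continuous invariant measure of $f$ [1]. It is not $\delta_O$, which settles $\kappa\le1$.

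If $\kappa>1$ and the natural measure equals $\mu^*$, then $m$ has a density $\psi$ with respect to Lebesgue measure. The identity $m(fJ)=\beta m(J)$ gives $(\psi\circ f)\,f'=\beta\psi$. By (L1), $m$-almost everywhere,
$$
(1-\alpha)\lambda_u\,\ell+u_0-\log\beta=\log\psi-\log\psi\circ f .
$$
This contradicts Lemma 5. Since Hölder functions separate measures, the two averages agree only on a closed hyperplane. ∎

### 2.7 The Lorenz system and the anomalous regimes

Consider
$$
\dot X=10(Y-X),\qquad \dot Y=28X-Y-XZ,\qquad \dot Z=XY-\tfrac83Z .
$$
By Tucker's theorem [20] and [1, Sect. 2], its attractor is a geometric Lorenz attractor.

The covering property in [1] says that an iterate of every interval contains $(0,1)$. This implies the one in (L2). Indeed, applying it to $(0,f(1))$ shows that $f^n(0,1)\supset(0,1)$ for two consecutive values of $n$, hence for all large $n$. For such $n$, the set $f^{n+1}(0,1)$ contains $(0,1)\cup(-1,f(1))=(-1,1)$.

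**Corollary.** *For the classical Lorenz system, $\kappa>3$. Parts (i), (ii) and (iv) therefore hold for every Hölder observable, including $X^2$ and $Z$, which were considered in [9].*

*Proof.* Barrio, Dena and Tucker [2] rigorously established the existence of the periodic orbits with up to ten loops. These include the orbit with nine consecutive loops around one wing and one around the other, and its mirror image. By monotonicity, $f^j(-1)<0<f^j(1)$ for $0\le j\le8$. Hence $p_\pm\ge10$.

Put $m_-=m(-1,0)$ and $m_+=m(0,1)$. In the coordinate $z$ of signed $m$-distance from $0$, the branches of $f$ are $m_++\beta z$ and $-m_-+\beta z$. The inequalities $f^2(-1)<0<f^2(1)$ become
$$
(1+\beta)m_+<\beta^2m_-,\qquad(1+\beta)m_-<\beta^2m_+ .
$$
Adding them gives $\beta>(1+\sqrt5)/2$, so $\log\beta>0.48$.

Finally, $\lambda_u=(\sqrt{1201}-11)/2$ and $\lambda_s=-8/3$ give $\log(1/\alpha)<1.49$. Thus $\kappa>4.8/1.49>3$. ∎

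To realize the other regimes, let $\gamma=(\sqrt5-1)/2$ and choose any $\alpha\in(0,1)$. Start with the odd map equal to $1+x/\gamma$ on $[-1,0)$. Modify it smoothly on $(-\gamma,0)$, and symmetrically on $(0,\gamma)$, so that $f'>\sqrt2$ and $f(x)=1-C|x|^\alpha$ near $0^-$. This is possible because the original slope $1/\gamma$ exceeds $\sqrt2$.

The right separatrix follows $0^+\mapsto-1\mapsto-\gamma\mapsto0$, so $p_\pm=3$. The points $0,\pm\gamma$ define a Markov partition with the same primitive transition matrix as the linear map. Thus $\beta=1/\gamma$. Since $f^2(0,1)=(-1,1)$, property (L2) holds. The standard construction [11] gives a geometric Lorenz flow with this map and with
$$
\kappa=\frac{3\log(1/\gamma)}{\log(1/\alpha)} .
$$
As $\alpha$ ranges over $(0,1)$, this takes every value in $(0,\infty)$.

## 3 Conclusion

For every geometric Lorenz attractor, the distribution of averages over $N$-UPOs converges to a $\delta$-function, so the Saiki–Yamada hypothesis fails throughout this class. For the classical Lorenz system, the $N^{-1/2}$ law found numerically in [9] holds, with Gaussian fluctuations. This statement uses the published computer-assisted results [2, 20].

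The law is not universal. A homoclinic orbit with $\kappa\le2$ changes the rate, which can be as slow as $(\log N)^{-3/2}$. For $\kappa\le1$, a typical long UPO spends almost all its time near the saddle. In every regime, the average of a generic observable over a typical long UPO misses the chaotic average by a fixed amount. This proves the shift observed in [21] for generic observables and corrects the final conclusion of [9].

We have not identified the limit laws of the rescaled fluctuations for $\kappa\le2$, nor decided whether the Lorenz equations reach this range at other parameter values.

## References

1. Araújo, V., Melbourne, I., Varandas, P.: Rapid mixing for the Lorenz attractor and statistical limit laws for their time-1 maps. Commun. Math. Phys. **340**, 901–938 (2015)
2. Barrio, R., Dena, A., Tucker, W.: A database of rigorous and high-precision periodic orbits of the Lorenz model. Comput. Phys. Commun. **194**, 76–83 (2015)
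3. Bowen, R.: Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms. Lecture Notes in Math. **470**, Springer (1975)
4. Bruin, H., Holland, M., Nicol, M.: Livšic regularity for Markov systems. Ergodic Theory Dynam. Systems **25**, 1739–1765 (2005)
5. Cantrell, S., Sharp, R.: A central limit theorem for periodic orbits of hyperbolic flows. arXiv:1805.05692
6. Dedecker, J., Gouëzel, S., Merlevède, F.: The almost sure invariance principle for unbounded functions of expanding maps. arXiv:1108.5292
7. Denker, M., Senti, S., Zhang, X.: Fluctuations of ergodic sums on periodic orbits under specification. arXiv:1805.01973
8. Drach, K., Fu, Z., Kaloshin, V., Li, Z., Liverani, C.: Normal distribution of Lyapunov exponents of periodic orbits for expanding circle maps. arXiv:2511.15662
9. Goldobin, D.S.: Limit distribution of averages over unstable periodic orbits forming chaotic attractor. arXiv:1208.1691
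10. Gordin, M.I.: The central limit theorem for stationary processes. Soviet Math. Dokl. **10**, 1174–1176 (1969)
11. Guckenheimer, J., Williams, R.F.: Structural stability of Lorenz attractors. Publ. Math. IHÉS **50**, 59–72 (1979)
12. Hofbauer, F., Keller, G.: Ergodic properties of invariant measures for piecewise monotonic transformations. Math. Z. **180**, 119–140 (1982)
13. Holland, M., Melbourne, I.: Central limit theorems and invariance principles for Lorenz attractors. J. London Math. Soc. **76**, 345–364 (2007)
14. Krzywoń, Ł.: Adapted measures for Markov interval maps. arXiv:2506.14971
15. Lalley, S.P.: Distribution of periodic orbits of symbolic and Axiom A flows. Adv. Appl. Math. **8**, 154–193 (1987)
16. Pacifico, M.J., Yang, F., Yang, J., Zheng, R.: Komuro expansivity and periodic orbit growth for multi-singular hyperbolic flows. arXiv:2608.02186
17. Parry, W.: Symbolic dynamics and transformations of the unit interval. Trans. Amer. Math. Soc. **122**, 368–378 (1966)
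18. Pedreira, F., Pinheiro, V.: Super-expanding measures. arXiv:2202.03842
19. Saiki, Y., Yamada, M.: Time-averaged properties of unstable periodic orbits and chaotic orbits in ordinary differential equation systems. Phys. Rev. E **79**, 015201(R) (2009)
20. Tucker, W.: A rigorous ODE solver and Smale's 14th problem. Found. Comput. Math. **2**, 53–117 (2002)
21. Zaks, M.A., Goldobin, D.S.: Comment on "Time-averaged properties of unstable periodic orbits and chaotic orbits in ordinary differential equation systems". Phys. Rev. E **81**, 018201 (2010)
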